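\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Var}{Var}

\title{Eigenvalue concentration for inhomogeneous random graphs without rank or eigengap assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

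\begin{document}
\maketitle

\begin{abstract}
We bound the distance between each eigenvalue of the adjacency matrix $A$ of an inhomogeneous Erd\H{o}s--R\'enyi graph and the corresponding eigenvalue of its edge probability matrix $P$. No assumption is made on rank, eigengaps, or sparsity. If $\Delta$ is the maximum expected degree, the distance is at most of order $\Delta/|\lambda_k(P)|$ plus a local term that grows like the square root of the logarithm of the number of nearby eigenvalues. Both terms are optimal. When $\Delta\gg\log n$ and $\max_{i,j}P_{ij}\ll1/\log n$, we also find the optimal leading constant. If in addition the expected degrees are equal, every eigenvalue $\lambda$ of $P$ with $|\lambda|\ge\sqrt\Delta$ moves to $\lambda+(1+o(1))\Delta/\lambda$. These results strengthen the Kato--Temple bounds of Cape, Tang, and Priebe.
\end{abstract}

\section{Introduction}

\subsection{Overview}
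The spectrum of the adjacency matrix is one of the basic summaries of a network. It does not depend on the vertex labels, and under a random graph model it estimates the spectrum of the model parameter. This paper is about the accuracy of that estimate, one eigenvalue at a time.

We work in the \emph{inhomogeneous Erd\H{o}s--R\'enyi model} (IERM). A symmetric matrix $P\in[0,1]^{n\times n}$ is given, and the symmetric matrix $A$ has independent entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$ for $i\le j$. Write $p$ for the largest entry of $P$, and $\Delta$ and $\Delta_{\min}$ for its largest and smallest row sums.

Cape, Tang, and Priebe \cite{CTP} adapted the Kato--Temple inequality to this model. Their Theorem 3.7 assumes that $\Delta=\omega(\log^4n)$ and that the $d$ largest singular values of $P$ are separated from the others by a gap of order $\Delta$. It concludes that each of them is estimated to within $c_{k,d}\log^\delta n$, for any fixed $\delta\in(0,1]$. The underlying conditional bound, their Theorem 3.3, contains terms that grow quadratically with the size of the eigenvalue cluster.

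We show that such assumptions are unnecessary. For \emph{every} $P$, with probability at least $1-1/n$,
\begin{equation}\label{eq:intro1}
|\lambda_k(A)-\lambda_k(P)|\le C\Big(\frac{\Delta}{|\lambda_k(P)|\vee\sqrt\Delta}+\sqrt{\log n}\Big)\qquad\text{for all }k.
\end{equation}
Theorems \ref{thm:cond} and \ref{thm:uncond} replace $\sqrt{\log n}$ by a quantity that counts only the eigenvalues of $P$ near $\lambda_k(P)$. Under a mild condition this quantity also gains a factor $\sqrt p$. Proposition \ref{prop:lower} gives a matching lower bound for any prescribed arrangement of the nearby eigenvalues.

For sparse graphs we determine the constant. If $\Delta/\log n\to\infty$ and $p\log n\to0$, then Theorem \ref{thm:sharp} states that, with probability tending to one,
\begin{equation}\label{eq:intro2}
\Delta_{\min}-o(\Delta)\le\lambda_k(P)\big(\lambda_k(A)-\lambda_k(P)\big)\le\Delta+o(\Delta)\qquad\text{whenever }|\lambda_k(P)|\ge\sqrt\Delta.
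\end{equation}

The reason that no gap is needed is that $P$ governs both the signal and the noise. Its rows have squared norm at most $p\Delta$, so the spectral projection onto its large eigenvalues has a small diagonal, whatever its rank. Independent noise acts weakly on the range of such a projection.

\subsection{Inhomogeneous random graphs}
Weyl's inequality and the norm bounds of \cite{BvH,LvHY,BBK} give $|\lambda_k(A)-\lambda_k(P)|=O(\sqrt\Delta+\sqrt{\log n})$ for all $P$. Sharper bounds have relied on low-dimensional structure. Those of O'Rourke, Vu, and Wang \cite{OVW} grow like the square root of the rank. Eldridge, Belkin, and Wang \cite{EBW} reduce the problem to the norm of the noise restricted to a leading eigenspace, which they bound linearly in its dimension. Our argument also passes through such restrictions. The recent theory of Liu, Wang, and Wang \cite{LWW} allows general variance profiles, with a fluctuation scale that is linear in the rank.

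The shift in \eqref{eq:intro2} is classical for bounded rank. It goes back to F\"uredi and Koml\'os \cite{FK} for the Erd\H{o}s--R\'enyi graph. See \cite{ACT,CCH} for low rank graph models, and \cite{FP,GHLZ} for the outlier transition under finite rank deformations.

The closest work in high rank is that of Bandeira, Cipolloni, Schr\"oder, and van Handel \cite{BCSvH}, which builds on \cite{BBvH,BrvH}. It compares the spectrum of $A$, as a set, with that of an operator from free probability. For graphs the error includes a term of order $\Delta^{1/3}\log^{2/3}n$. For noise with equal row variances and a signal of rank $r$, the upper edge of the spectrum of that operator is computed there to within $O(\sqrt{pr})$. By comparison, \eqref{eq:intro1} and \eqref{eq:intro2} treat every index $k$, involve no rank, and remain informative when the shift is of constant size.

\subsection{Organization}
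Section \ref{sec:setup} fixes notation and gives two deterministic lemmas. Section \ref{sec:results} contains the results for graphs, their extension to other random matrices, and two examples. Section \ref{sec:app} describes a change-point test. The remaining proofs are in Section \ref{sec:appendix}.

\section{Setup and notation}\label{sec:setup}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Scalars added to matrices stand for multiples of the identity. Functions of a symmetric matrix, such as $|M|$, are defined spectrally. The letters $C,c,C_1,\dots$ denote positive absolute constants. We assume $n\ge3$ and $P\ne0$, and we put $E:=A-P$ and $S_{ij}:=\Var E_{ij}$. Note that $\|P\|\le\Delta$.

Eigenvalues are listed with multiplicity in \emph{decreasing} order. Once an index $k$ is fixed, we set $\lambda:=\lambda_k(P)$ and let
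\[
0=g_1\le g_2\le\dots\le g_n
\]
be the distances $|\lambda_j(P)-\lambda|$, $j\in[n]$, arranged in increasing order.

The first lemma takes the place of the Kato--Temple inequality. It is a relative perturbation bound of the kind used in \cite{VS,JW}.

\begin{lemma}\label{lem:form}
Let $M,E$ be symmetric and $\lambda=\lambda_k(M)$. If $\pm E\preceq s+|M-\lambda|$, then $|\lambda_k(M+E)-\lambda|\le s$.
\end{lemma}
\begin{proof}
The functions $\phi_\pm(x)=x\pm|x-\lambda|$ are nondecreasing and fix $\lambda$, so $\lambda_k(\phi_\pm(M))=\lambda$. By hypothesis, $\phi_-(M)-s\preceq M+E\preceq\phi_+(M)+s$.
\end{proof}

\begin{lemma}\label{lem:lev}
Suppose that the rows of the symmetric matrix $M$ have squared norm at most $p\Delta$, as is the case for $M=P$. If $\Pi$ is a spectral projection of $M$ onto eigenvalues of modulus at least $u>0$, then $\Pi_{ii}\le p\Delta/u^2$ for all $i$.
\end{lemma}
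\begin{proof}
Compare diagonal entries in $u^2\Pi\preceq M^2$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Results for random graphs}
As in \cite{CTP}, we give a conditional and an unconditional bound. The first does not involve $n$.

\begin{theorem}[IERM eigenvalue bound, conditional version]\label{thm:cond}
There is an absolute constant $C$ with the following property. Fix $P$, an index $k$ with $\lambda=\lambda_k(P)\ne0$, and $t\ge1$. Let $d$ be the number of $j$ with $g_j\le|\lambda|/2$. Set
\[
\rho:=p\quad\text{if }\sqrt p\,(\log d+t)\le|\lambda|,\qquad\rho:=1\quad\text{otherwise.}
\]
Outside an event of probability at most $e^{-t}$, the inequality $\|E\|\le|\lambda|/4$ implies
\begin{equation}\label{eq:cond}
|\lambda_k(A)-\lambda|\le\frac{C\Delta}{|\lambda|}+\max_{j\le d}\big(C\sqrt{\rho\log j}-g_j\big)+C\sqrt{\rho t}.
\end{equation}
\end{theorem}

\begin{theorem}[IERM eigenvalue bound, unconditional version]\label{thm:uncond}
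For every $P$, $k$, and $t\ge1$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:uncond}
|\lambda_k(A)-\lambda|\le\frac{C\Delta}{|\lambda|\vee\sqrt\Delta}+\max_{j\le n}\big(C\sqrt{\log j}-g_j\big)+C\sqrt t.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:all}
With probability at least $1-1/n$, inequality \eqref{eq:intro1} holds. If $\Delta\ge\max\{\log n,\,p\log^2n\}$, the same is true with $\sqrt{p\log n}$ in place of $\sqrt{\log n}$.
\end{corollary}

\begin{remark}
These statements also hold for singular values (Theorem \ref{thm:general}). Under the gap assumption of \cite[Theorem 3.7]{CTP}, all but $d$ of the distances $g_j$ are at least a constant times $\Delta$. The right side of \eqref{eq:uncond} is then $O(\sqrt{\log d+t})$ as soon as $\Delta$ exceeds a large multiple of $\sqrt{\log n}$. Thus $c_{k,d}\log^\delta n$ is replaced by a bound that is free of $n$ and $k$, and the degree requirement drops from $\log^4n$ to $\sqrt{\log n}$.
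\end{remark}

The next result shows that the first two terms of \eqref{eq:cond} have the right form.

\begin{proposition}[Optimality]\label{prop:lower}
Let $0<p\le1/2$, and let $a\le b$ be positive integers with $\Delta:=pb\ge4$. Put $\lambda:=p\sqrt{ab}$. Let $0=g_1\le\dots\le g_d\le\lambda/2$ be arbitrary, with $p\log d\le\lambda^2$. There is an IERM with largest edge probability $p$ and maximum expected degree $\Delta$ for which the positive eigenvalues of $P$ are exactly $\lambda-g_1,\dots,\lambda-g_d$, and
\[
\E\lambda_1(A)-\lambda\ge\max\Big\{\frac{c\Delta}{\lambda\vee\sqrt\Delta},\ \max_{j\le d}\big(c\sqrt{p\log j}-g_j\big)\Big\}.
\]
\end{proposition}

This matches Theorem \ref{thm:cond}, up to the values of the constants, whenever $\rho=p$ or $p$ is of constant order. We do not claim optimal dependence on $p$ in the remaining case, where $p$ is small and $\rho=1$.

Proposition \ref{prop:lower} concerns the worst model with given parameters. For sparse graphs with comparable expected degrees, the next theorem shows that the order $\Delta/|\lambda|$ is attained by every model and every eigenvalue beyond $\sqrt\Delta$.

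\begin{theorem}[Sharp constant]\label{thm:sharp}
Consider any sequence of IERMs with $\Delta/\log n\to\infty$ and $p\log n\to0$, and fix $\epsilon>0$. With probability tending to one, the following hold for all $k$ simultaneously.
\begin{enumerate}
\item[(i)] If $|\lambda_k(P)|\ge\sqrt\Delta$, then
$\Delta_{\min}-\epsilon\Delta\le\lambda_k(P)\big(\lambda_k(A)-\lambda_k(P)\big)\le(1+\epsilon)\Delta$.
\item[(ii)] If $|\lambda_k(P)|<\sqrt\Delta$, then $|\lambda_k(A)|\le(2+\epsilon)\sqrt\Delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither hypothesis can be relaxed to a bound by an arbitrary constant. If $\Delta$ is a small multiple of $\log n$, then (ii) fails for the Erd\H{o}s--R\'enyi graph \cite{ADK,TY}. If $p\log n$ is a large constant, then (i) fails for the model of Proposition \ref{prop:lower} with $a=b=d$ and all $g_j=0$. There $n=2d^2$, and $\lambda_1(A)-\lambda$ has mean at least $c\sqrt{p\log d}$ and bounded variance, while $\Delta/\lambda=1$.
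\end{remark}

\subsection{Results for matrix perturbation theory}
The non-asymptotic bounds use only the following features of the IERM.

\begin{definition}
A pair $(M,E)$ of symmetric $n\times n$ matrices is \emph{$(p,\Delta)$-admissible}, for $0<p\le1$ and $\Delta>0$, if the following hold. The matrix $M$ is deterministic. The entries $E_{ij}$, $i\le j$, are independent and centered, and each takes values in an interval of length one. For all $i,j$,
\[
S_{ij}\le p,\qquad\sum_lS_{il}\le\Delta,\qquad\sum_lM_{il}^2\le p\Delta.
\]
\end{definition}

\begin{theorem}\label{thm:general}
Theorems \ref{thm:cond} and \ref{thm:uncond} and Corollary \ref{cor:all} hold for every $(p,\Delta)$-admissible pair, with $M$ and $M+E$ in place of $P$ and $A$. They remain true when eigenvalues are replaced throughout by singular values.
\end{theorem}

In particular, $p$ and $\Delta$ may be replaced by upper bounds in those statements. Rectangular matrices are covered through the Hermitian dilation. Unlike the general theorem of \cite{CTP}, ours requires independent entries, and we have not made the constants explicit. The condition on the rows of $M$ cannot be dropped, as $M=\lambda I$ shows.

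The probabilistic input is the following technical lemma.

\begin{lemma}\label{lem:comp}
Let $(0,E)$ be $(p,\Delta)$-admissible. Let $U\in\R^{n\times r}$ and $V\in\R^{n\times m}$ be deterministic, with $\|U\|,\|V\|\le1$ and with rows of norm at most $\alpha>0$ and $\beta>0$, respectively. For $q\ge1+\log r$, with probability at least $1-e^{-q}$,
\[
\|U^\top EV\|\le C\Big((\alpha\vee\beta)\sqrt\Delta+\min\big\{\sqrt q,\ \sqrt{pq}+\alpha\beta q\big\}\Big).
\]
\end{lemma}

For $U=V=I$ this is, up to constants, the bound of Bandeira and van Handel \cite{BvH}. Products with deterministic matrices were studied by Vershynin \cite{Ver}. The matrix Bernstein inequality would multiply the first term by a power of the logarithm of the dimension, and the Gaussian norm bound of \cite{BBvH} has the power $3/2$ of the logarithm in the second term. Neither suffices for \eqref{eq:cond}.

\subsection{Two illustrative examples}
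\begin{example}[Many communities]
Take a stochastic block model with $r\ge2$ equal blocks, within-block probability $p$, and between-block probability $p'\le p/r$. Then $\lambda=n(p-p')/r$ has multiplicity at least $r-1$, and $\Delta\le4\lambda$. If $\lambda\ge C\sqrt{\log n}$, Theorem \ref{thm:uncond} bounds the error for each of these eigenvalues by $O(\sqrt{\log r+t})$. Over this cluster, the bounds of \cite{CTP} and \cite{OVW} grow at least like $r^2$ and $\sqrt r$, respectively.\hfill$\blacktriangle$
\end{example}

\begin{example}[A spectrum with no gaps]
Place the vertices on a cycle, and let $P_{ij}=p=n^{-1/6}$ if the distance from $i$ to $j$ is at most $w=\lfloor n^{1/3}\rfloor$, and $P_{ij}=0$ otherwise. Then $\Delta=\Delta_{\min}=(2w+1)p$, and the eigenvalues of $P$ are $p\sum_{|l|\le w}\cos(2\pi lj/n)$, $j\in[n]$. Consecutive eigenvalues differ by $O(n^{-1/2})$, and $\Theta(n^{2/3})$ of them exceed $\Delta/2$. There is no well-separated cluster to which the Kato--Temple method could be applied, and Weyl's inequality gives an error of order $n^{1/12}$. By Theorem \ref{thm:sharp}, all the eigenvalues above $\Delta/2$ satisfy $\lambda_k(A)=\lambda_k(P)+\Delta/\lambda_k(P)+o(1)$ with probability tending to one.\hfill$\blacktriangle$
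\end{example}

\section{Applications to graph inference}\label{sec:app}
Suppose that graphs $A$ and $A'$ are observed at consecutive times, with parameters $P$ and $P'$ and with no known correspondence between their vertices. We wish to test the hypothesis that $P'$ is a relabeling of $P$. Define
\[
\mathcal D(M,M'):=\max_k\big|\,\lambda_k(M)|\lambda_k(M)|-\lambda_k(M')|\lambda_k(M')|\,\big|.
\]

\begin{proposition}
Suppose that in both models the edge probabilities are at most $1/\log n$ and the expected degrees are at most a known number $\Delta\ge\log n$. For an absolute constant $C_0$, the test that rejects when $\mathcal D(A,A')>2C_0\Delta$ has level at most $2/n$. Its power is at least $1-2/n$ whenever $\mathcal D(P,P')>4C_0\Delta$.
\end{proposition}
\begin{proof}
Use Corollary \ref{cor:all} with $p=1/\log n$. Since $|\lambda_k(P)|\le\Delta$, the first term of the bound dominates. The inequality $|x|x|-y|y||\le|x-y|(2|y|+|x-y|)$ then gives $\mathcal D(A,P)\le C_0\Delta$ with probability at least $1-1/n$. The same holds for $A'$, and the triangle inequality finishes the proof.
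\end{proof}

The test needs no choice of rank or of a block structure. It detects a change of sufficiently large constant size in any eigenvalue of order $\Delta$.

\section{Appendix}\label{sec:appendix}

\subsection{Quoted results}
Besides the inequalities of Hoeffding and Bernstein and Gaussian concentration, we use the following.
\begin{enumerate}
\item[(F1)] \cite[Theorems 3.17 and 6.10]{BLM}. A convex $\ell$-Lipschitz function $Z$ of independent variables, each confined to an interval of length one, satisfies $\Var Z\le\ell^2$ and $\Prob[Z>\E Z+\ell x]\le e^{-x^2/2}$.
\item[(F2)] \cite{KR}. Let $Z=\sup_f\sum_if_i(X_i)$ over a countable class, where the $X_i$ are independent, the summands are centered and bounded by $b$, and each sum has variance at most $v$. Then $Z\le2\E Z+C(\sqrt{vq}+bq)$ with probability at least $1-e^{-q}$.
\item[(F3)] \cite[Chapter 5]{Tropp}. If $Z$ is a sum of independent positive semidefinite matrices of norm at most $R$, then $\E\tr e^{Z/R}\le\tr e^{2\E Z/R}$.
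\item[(F4)] \cite[Lemma 2.5 and Theorem 2.8]{BBvH}. Let $Y=\sum_e\gamma_eA_e$, with independent standard Gaussians $\gamma_e$ and symmetric matrices $A_e$. Put $\sigma_Y^2=\|\sum_eA_e^2\|$ and $v_Y^2=\|\sum_e\vect(A_e)\vect(A_e)^\top\|$. Let $Y_{\rm free}=\sum_eA_e\otimes\mathsf s_e$, where $(\mathsf s_e)$ is a free semicircular family with trace $\varphi$. Then $\|Y_{\rm free}\|\le2\sigma_Y$, and for nonreal $z$,
\[
\big\|\E(z-Y)^{-1}-(\mathrm{id}\otimes\varphi)(z-Y_{\rm free})^{-1}\big\|\le C\sigma_Y^2v_Y^2|\operatorname{Im}z|^{-5}.
\]
\item[(F5)] \cite{Stahl}. For symmetric $X$ and $B$ there is a positive measure $\nu$ on $[-\|B\|,\|B\|]$ such that $\tr e^{X+\zeta B}=\int e^{\zeta y}\,\nu(dy)$ for all real $\zeta$.
\item[(F6)] \cite[Section 4]{LvHY}; see also \cite{BBK}. In the IERM, if $\Delta/\log n\to\infty$, then $\|E\|\le(2+o(1))\sqrt\Delta$ with probability tending to one.
\item[(F7)] \cite{KY}. If $N$ is binomial with mean $\mu$ and success probability at most $1/2$, and if $0<\xi\le1/2$ and $\xi^2\mu\ge3$, then $\Prob[N\ge(1+\xi)\mu]\ge e^{-9\xi^2\mu}$.
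\end{enumerate}

\subsection{Proof of Theorem \ref{thm:cond}}\label{sec:pfcond}
We argue for any admissible pair $(M,E)$. Let $s$ be the right side of \eqref{eq:cond} with a large constant $K$ in place of $C$. The maximum there is nonnegative, so
\begin{equation}\label{eq:s}
s\ge K\Delta/|\lambda|,\qquad s\ge K\sqrt{\rho t},\qquad s+g_j\ge K\sqrt{\rho\log j}\quad(j\le d).
\end{equation}
By Lemma \ref{lem:form} it suffices to show that, outside an event of probability $e^{-t}$,
\begin{equation}\label{eq:goal}
\|E\|\le|\lambda|/4\quad\Longrightarrow\quad\pm E\preceq s+|M-\lambda|.
\end{equation}
This is trivial if $s\ge|\lambda|/4$, so assume $s<|\lambda|/4$.

Let $\Pi$ be the spectral projection of $M$ for $\{x:|x-\lambda|\le|\lambda|/2\}$. By Lemma \ref{lem:lev}, $\Pi_{ii}\le\mu:=4p\Delta/\lambda^2$. For integers $a\ge0$ put $s_a=2^as$, and write $\Pi=\sum_a\Pi_a$, where $\Pi_a$ corresponds to the eigenvalues with $s_a\le s+|x-\lambda|<2s_a$. We keep only those $a$ for which $\Pi_a$ has rank $d_a\ge1$. For these, $s_a\le|\lambda|$, and \eqref{eq:s} with $j=d_a$ gives $K\sqrt{\rho\log d_a}\le2s_a$.

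Set $q_a=\log d_a+t+a+2$. Since $q_a\le\log d_a+(a+3)t$ and $a+3\le3\cdot2^a$, we have
\[
\rho q_a\le7s_a^2/K^2,\qquad\sqrt{\mu\Delta}\le2s/K.
\]
If $\sqrt p(\log d+t)\le|\lambda|$, then $\sqrt p\,q_a\le(a+3)|\lambda|$, and hence also
\[
\mu q_a\le12s_a/K,\qquad\sqrt\mu\,q_a\le2(a+3)\sqrt\Delta.
\]
Apply Lemma \ref{lem:comp} with $q=q_a$, with the columns of $U$ an orthonormal basis of the range of $\Pi_a$, and with $V=\Pi$ or $V=I$. Use the second entry of the minimum if $\sqrt p(\log d+t)\le|\lambda|$ and the first otherwise. Outside an event of probability $2\sum_ae^{-q_a}\le e^{-t}$, for all $a$,
\[
\|\Pi_aE\Pi\|\le C_1s_a/K,\qquad\|\Pi_aE\|^2\le C_1\big((a+3)^2\Delta+s_a^2/K^2\big).
\]
We have $\Delta/s\le|\lambda|/K$ and $\sum_as_a\le2|\lambda|$. So for $K$ large,
\begin{equation}\label{eq:blocks}
\|\Pi_aE\Pi\|\le\frac{s_a}{14},\qquad\sum_a\frac{\|\Pi_aE\|^2}{s_a}\le\frac{|\lambda|}8.
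\end{equation}

Given $x\in\R^n$, put $y_a=\sqrt{s_a}\|\Pi_ax\|$ and $x'=x-\Pi x$. By \eqref{eq:blocks} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle\Pi x,E\Pi x\rangle|&\le\frac17\sum_{a\le b}2^{-(b-a)/2}y_ay_b\le\frac12\|y\|^2,\\
2|\langle\Pi x,Ex'\rangle|&\le2\sqrt{|\lambda|/8}\,\|y\|\|x'\|\le\frac12\|y\|^2+\frac{|\lambda|}4\|x'\|^2.
\end{align*}
If $\|E\|\le|\lambda|/4$, it follows that
\[
|\langle x,Ex\rangle|\le\|y\|^2+\frac{|\lambda|}2\|x'\|^2\le\langle x,(s+|M-\lambda|)x\rangle.
\]
This proves \eqref{eq:goal}.\qed

\subsection{Proofs of Theorem \ref{thm:uncond}, Corollary \ref{cor:all}, and Theorem \ref{thm:general}}
Again $(M,E)$ is any admissible pair.

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Let $s$ be the right side of \eqref{eq:uncond} with a large constant $K$. Its first term shows that $\sqrt\Delta\le(s+|\lambda|)/\sqrt K$. Since $\tr M^2\le n\Delta$, at most $n/4$ eigenvalues of $M$ exceed $2\sqrt\Delta$ in modulus. For $j=\lceil n/2\rceil$ we therefore have $g_j\le|\lambda|+2\sqrt\Delta$, and so $K\sqrt{\log j}\le s+|\lambda|+2\sqrt\Delta$. Lemma \ref{lem:comp} with $U=V=I$ now gives, with probability at least $1-e^{-t}$,
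\[
\|E\|\le C_1\big(\sqrt\Delta+\sqrt{\log n+t}\big)\le C_2(s+|\lambda|)/\sqrt K\le(s+|\lambda|)/8.
\]
If $s\ge|\lambda|$, Weyl's inequality completes the proof. If $s<|\lambda|$, then $|\lambda|>\sqrt\Delta$ and $\|E\|\le|\lambda|/4$, and Theorem \ref{thm:cond} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The first claim follows from Theorem \ref{thm:uncond} with $t=3\log n$ and a union bound. For the second, Lemma \ref{lem:comp} gives $\|E\|\le C_1\sqrt\Delta$ with probability at least $1-n^{-3}$, where $C_1\ge1$. Weyl's inequality handles the indices with $|\lambda|\le4C_1\sqrt\Delta$. For the others, $\sqrt p(\log d+t)\le4\sqrt p\log n\le4\sqrt\Delta\le|\lambda|$, so Theorem \ref{thm:cond} applies with $\rho=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Only singular values remain to be treated. The pair $(|M|,E)$ is admissible because $|M|^2=M^2$. Let $\lambda=\lambda_k(|M|)$. The conclusion of \eqref{eq:goal} for this pair is $\pm E\preceq s+\big||M|-\lambda\big|$. The right side is dominated by both $s+|M-\lambda|$ and $s+|-M-\lambda|$. Lemma \ref{lem:form} thus applies to $M\oplus(-M)$ and $E\oplus(-E)$, and gives the conditional bound for the $k$th singular value. The other two statements follow as above, using Weyl's inequality for singular values.
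\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
The model is a disjoint union of $d$ random bipartite graphs. The first has parts of sizes $a$ and $b$ and edge probability $p$. For $2\le i\le d$, the $i$th has two parts of size $m=\lceil\lambda/p\rceil$ and edge probability $p_i=(\lambda-g_i)/m\in[p/4,p]$. The nonzero eigenvalues of $P$ are $\pm(\lambda-g_i)$, $i\le d$.

Let $B$ be the $a\times b$ biadjacency matrix of the first graph. Then
\[
\E\|B\|^2\ge a^{-1}\E\|B^\top\one\|^2=\lambda^2+(1-p)\Delta.
\]
Since $\Var\|B\|\le1$ by (F1), we get $(\E\|B\|)^2\ge\lambda^2+\Delta/4$. Hence
\begin{equation}\label{eq:low1}
\E\lambda_1(A)-\lambda\ge\frac{\Delta}{10(\lambda\vee\sqrt\Delta)}\ge\frac1{10}.
\end{equation}

For $i\ge2$, let $N_i$ count the edges of the $i$th graph, and put $X_i=(N_i-\E N_i)/m$. Testing on the indicator vector of that graph gives $\lambda_1(A)\ge\lambda-g_i+X_i$. Fix $j\le d$ with $\log(j-1)\ge27$. We have $\E N_i\ge\lambda^2/(2p)\ge\frac12\log d$, so (F7) applies with $9\xi^2\E N_i=\log(j-1)$. It yields
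\[
\Prob\big[X_i\ge\tfrac16\sqrt{p\log(j-1)}\big]\ge1/(j-1).
\]
By independence, and because $\E|X_2|\le\sqrt p$,
\[
\E\lambda_1(A)-\lambda+g_j\ge\E\max_{2\le i\le j}X_i\ge\tfrac16(1-e^{-1})\sqrt{p\log(j-1)}-\sqrt p.
\]
This is at least $c\sqrt{p\log j}$ once $j$ exceeds an absolute constant. Smaller $j$ are covered by \eqref{eq:low1} after decreasing $c$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix $\eta\in(0,1/3]$. Put $H=E/\sqrt\Delta$, $\bar S=S/\Delta$, and $D=\diag(\bar S\one)$. For $\lambda\ge\sqrt\Delta$, let $\Pi_\lambda$ be the spectral projection of $P$ for $\{|x|\ge\eta\lambda\}$, and let $\Pi=\Pi_{\sqrt\Delta}$. We write $o_{\Prob}(1)$ for a quantity that tends to zero in probability, uniformly in $k$. We write $X\simeq X'$ if $\|X-X'\|=o_{\Prob}(1)$.

By Lemma \ref{lem:lev}, the diagonal of $\Pi_\lambda$ is at most $p\Delta/(\eta\lambda)^2\le p/\eta^2$. Lemma \ref{lem:comp} with $q=3\log n$ gives
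\begin{equation}\label{eq:first}
\|\Pi_\lambda E\Pi_\lambda\|\le C\Big(\frac{\sqrt p\,\Delta}{\eta\lambda}+\sqrt{p\log n}+\frac{p\log n}{\eta^2}\Big)=o(\Delta/\lambda)
\end{equation}
with probability tending to one, simultaneously for the at most $n+1$ values of $\lambda\in[\sqrt\Delta,\Delta]$ used below.

\subsubsection{Polynomials in the noise}
Define $Q_{-1}=0$, $Q_0=I$, and $Q_{m+1}=HQ_m-DQ_{m-1}$. Let $c_j$ be the number of Dyck paths with $j$ steps, so that $c_j=0$ for odd $j$.

\begin{lemma}\label{lem:poly}
For fixed $j,m\ge1$,
\[
\|\Pi H^j\Pi\|\le c_j+o_{\Prob}(1),\qquad\Pi Q_m\Pi\simeq0,\qquad\|Q_m\Pi\|\le1+o_{\Prob}(1).
\]
\end{lemma}

\begin{proof}
We use sums over self-avoiding walks, as in \cite{Mas}, and decouple them by a random coloring, as in \cite{AYZ}. For a list $a=(a_0,\dots,a_m)$ of deterministic vectors in $[0,1]^n$, with $m\ge0$ fixed, let
\[
N(a)_{ij}=\sum a_0(i_0)H_{i_0i_1}a_1(i_1)\cdots H_{i_{m-1}i_m}a_m(i_m),
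\]
where the sum is over distinct $i_0,\dots,i_m$ with $i_0=i$ and $i_m=j$. Thus $N(a_0)=\diag(a_0)$. For $m\ge1$ let $a'=((\bar Sa_0)a_1,a_2,\dots,a_m)$, where the product of vectors is entrywise. For $m=0$ set $N(a')=0$. We claim that
\begin{equation}\label{eq:claims}
HN(a)\simeq N(\one,a)+N(a'),\qquad\text{and}\qquad\Pi N(a)\Pi\simeq0\ \text{ if }m\ge1.
\end{equation}

Color the vertices independently and uniformly with $0,\dots,m$, and let $\E_c$ denote the average over colorings. Let $W_l$ be the diagonal matrix whose $i$th entry is $(m+1)a_l(i)$ if $i$ has color $l$, and zero otherwise. Then
\[
N(a)=\E_c[W_0HW_1\cdots HW_m].
\]
By (F6), $\|H\|\le3$ with probability tending to one. On that event all the products below have bounded norm. It therefore suffices to prove convergence in probability jointly in $H$ and the coloring, before applying $\E_c$. Given the coloring, the blocks of $H$ that belong to different pairs of colors are independent.

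In $(HN(a))_{ij}$, the walks that avoid $i$ contribute $N(\one,a)_{ij}$. Those with $i_l=i$ contribute the $(i,j)$ entry of
\[
R_l=\E_c\big[\dg(HW_0H\cdots W_{l-1}H)\,W_lH\cdots HW_m\big],
\]
where $\dg$ denotes the diagonal part. There are three cases.
\begin{itemize}
\item For $l=0$, $\|\dg(H)\|\le\Delta^{-1/2}$, so $R_0\simeq0$.
\item For $l=1$, $(HW_0H)_{ii}$ is a sum of independent variables in $[0,(m+1)/\Delta]$ with total mean $(\bar Sa_0)_i\le1$. Bernstein's inequality and $\Delta/\log n\to\infty$ give $\dg(HW_0H)\simeq\diag(\bar Sa_0)$. So $R_1\simeq N(a')$.
\item For $l\ge2$ and $i$ of color $l$, the diagonal entry is $\sum_jH_{ij}y_j$, with $y=W_0H\cdots W_{l-1}He_i$. The vector $y$ is supported on color $0$ and is independent of the block of colors $\{0,l\}$. By Hoeffding's inequality the entry has modulus at most $\|y\|\sqrt{\log n/\Delta}$, except with probability $2n^{-2}$. So $R_l\simeq0$.
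\end{itemize}
This proves the first part of \eqref{eq:claims}.

For the second part, fix the coloring and put $V_m=W_m\Pi$ and $V_l=W_lHV_{l+1}$. Let $r_l$ be the largest row norm of $V_l$, so that $r_m\le(m+1)\sqrt p/\eta\to0$. The matrix $V_{l+1}$ is supported on the rows of color $l+1$ and is independent of the block of colors $\{l,l+1\}$. Given $V_{l+1}$, a row of $HV_{l+1}$ of color $l$ has expected squared norm at most $r_{l+1}^2$. By (F1), with probability at least $1-1/n$,
\[
r_l\le(m+1)\big(r_{l+1}+2\|V_{l+1}\|\sqrt{\log n/\Delta}\big).
\]
Hence $r_1=o_{\Prob}(1)$. Now condition on $V_1$ and apply Lemma \ref{lem:comp} to the block of colors $\{0,1\}$, with $U=W_0\Pi/(m+1)$, $V=V_1/(1+\|V_1\|)$, and $q=1+\log n$. The first entry of the minimum gives $\Pi W_0HV_1\simeq0$. This completes the proof of \eqref{eq:claims}.

Start from $N(\one)=I$ and apply \eqref{eq:claims} repeatedly. Up to $\simeq$, the matrix $H^j$ is a sum of terms $N(a_0,\dots,a_m)$, one for each nonnegative path with $j$ steps $\pm1$ from $0$ to $m$. After multiplication by $\Pi$ on both sides only the $c_j$ terms with $m=0$ remain, and each has norm at most one. This is the first assertion.

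Since $N((\one,a)')=DN(a)$, induction gives $Q_m\simeq N(\one,\dots,\one)$, with $m+1$ entries. The second assertion follows. For the third, observe that
\[
Q_{l+1}^\top N(a)\simeq Q_l^\top N(a')+\big[Q_l^\top N(\one,a)-Q_{l-1}^\top N((\one,a)')\big].
\]
By induction on $l$, this shows that $\Pi Q_{l+1}^\top N(a)\Pi\simeq\Pi Q_l^\top N(a')\Pi$ for all lists $a$. Indeed, the contribution of the bracket is negligible by \eqref{eq:claims} if $l=0$, and by the induction hypothesis if $l\ge1$. Applying this $m$ times gives $\Pi Q_m^\top Q_m\Pi\simeq\Pi\diag(\bar S^m\one)\Pi$, which has norm at most one.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:sharp}: upper bound}
Let $\lambda=\max\{\lambda_k(P),(1+3\eta)\sqrt\Delta\}$, $\omega=(1-\eta)\lambda$, and $z=\omega+\Delta/\omega$. Then $\omega\ge(1+\eta)\sqrt\Delta$, so $z/\sqrt\Delta$ exceeds $2$ by a fixed amount. By (F6), with probability tending to one, $G=(z-E)^{-1}=\sum_{j\ge0}z^{-j-1}E^j$ is positive definite and the series converges at a fixed geometric rate. Use \eqref{eq:first} for $j=1$, Lemma \ref{lem:poly} for each fixed $j\ge2$, and the geometric bound for the tail. This gives
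\[
\|\Pi_\lambda G\Pi_\lambda\|\le\sum_{j\ge0}\frac{c_j\Delta^{j/2}}{z^{j+1}}+o_{\Prob}(1)\frac{\Delta}{\lambda^3}=\frac1\omega+o_{\Prob}(1)\frac\Delta{\lambda^3},
\]
by the generating function of the Catalan numbers. Since $\|G^{1/2}\Pi_\lambda G^{1/2}\|=\|\Pi_\lambda G\Pi_\lambda\|$, we deduce that
\[
E+\omega\Pi_\lambda\preceq z+o_{\Prob}(1)\Delta/\lambda.
\]
Now $\min(P,\lambda)\preceq\eta\lambda+\omega\Pi_\lambda$, and $P-\min(P,\lambda)$ has rank less than $k$. Therefore
\begin{equation}\label{eq:up}
\lambda_k(A)\le\lambda_1\big(\min(P,\lambda)+E\big)\le\lambda+\frac{(1+o_{\Prob}(1))\Delta}{(1-\eta)\lambda}.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:sharp}: lower bound}
Let $\lambda=\lambda_k(P)\ge\sqrt\Delta$, $\omega=(1+\eta)\lambda$, and $\theta=\sqrt\Delta/\omega\le(1+\eta)^{-1}$. Fix $L$ with $2(L+1)(1+\eta)^{1-L}<\eta/2$, and set
\[
T=\sum_{m=0}^L\theta^mQ_m,\qquad B=I+\theta^2D-\theta H.
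\]
The matrix $B$ is a version of the Bethe Hessian \cite{SKZ}. The recursion for $Q_m$ gives
\[
BT=I-\theta^{L+1}Q_{L+1}+\theta^{L+2}DQ_L.
\]
Let $x$ be a unit vector in the span of the top $k$ eigenvectors of $P$, and put
\[
y=x+(I-\Pi_\lambda)Tx=Tx-\Pi_\lambda(T-I)x.
\]
By \eqref{eq:first} and Lemma \ref{lem:poly}, $\|\Pi_\lambda(T-I)x\|=o_{\Prob}(1)\theta^2$ and $\|Tx\|\le L+1+o_{\Prob}(1)$, uniformly in $x$. Hence, with probability tending to one,
\[
\langle y,By\rangle=\langle Tx,BTx\rangle+o_{\Prob}(1)\theta^2\le1+2(L+1)\theta^{L+1}+o_{\Prob}(1)\theta^2\le1+\eta\theta^2.
\]
Also $\langle y,(P+\eta\lambda)y\rangle\ge\omega$, because $P+\eta\lambda$ commutes with $\Pi_\lambda$ and is nonnegative on its kernel. We have $\|y\|\ge1$, $\Delta D\succeq(1-p)\Delta_{\min}$, and
\[
A=\lambda+\Delta D/\omega+(P+\eta\lambda)-\omega B.
\]
The vectors $y$ come from an injective linear map on a $k$-dimensional space, so the max-min principle yields
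\begin{equation}\label{eq:down}
\lambda_k(A)\ge\lambda+\frac{(1-p)\Delta_{\min}-\eta\Delta}{(1+\eta)\lambda}.
\end{equation}
Both arguments apply equally to $(-P,-E)$. The theorem follows from \eqref{eq:up} and \eqref{eq:down} by taking $\eta$ small.\qed

\subsection{Proof of Lemma \ref{lem:comp}}
Put $\sigma=(\alpha\vee\beta)\sqrt\Delta$ and $b=\alpha\beta$. Split $E$ into its upper triangular and strictly lower triangular parts, and treat each with $q+1$ in place of $q$. We may thus drop symmetry and assume that all entries are independent, with row and column sums of variances at most $\Delta$. By (F1) and (F2), it then suffices to prove
\begin{equation}\label{eq:two}
\E\|U^\top EV\|\le C(\sigma+\sqrt q)\qquad\text{and}\qquad\E\|U^\top EV\|\le C(\sigma+\sqrt{pq}+bq).
\end{equation}

Let $z_1,\dots,z_{2n}\in\R^{r+m}$ be the rows of $U\oplus V$, so that $\sum_iz_iz_i^\top\preceq I$. Index the entries of $E$ by the pairs $e=\{i,j\}$ with $i\le n<j$, and put $B_e=z_iz_j^\top+z_jz_i^\top$. Then
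\begin{equation}\label{eq:B}
\|B_e\|\le b,\qquad B_e^2=\|z_j\|^2z_iz_i^\top+\|z_i\|^2z_jz_j^\top,\qquad\Big\|\sum_ex_eB_e\Big\|_F^2\le2\sum_ex_e^2.
\end{equation}
Let $E'$ be an independent copy of $E$, and let $\delta_e=|E_e-E'_e|\in[0,1]$, so that $\E\delta_e^2=2S_e$. With independent standard Gaussians $\gamma_e$, define
\[
Y=\sum_e\gamma_e\delta_eB_e.
\]
Symmetrization and Jensen's inequality give $\E\|U^\top EV\|\le\sqrt{\pi/2}\,\E\|Y\|$. Moreover $\E\|Y\|_F^2\le4r\sigma^2$. The spectrum of $Y$ is symmetric about zero, with at most $r$ eigenvalues of each sign. Below, $\sigma_Y$ and $v_Y$ are the parameters of (F4), computed conditionally on $\delta$. Weights attached to pairs not of the form $e$ are zero.

\subsubsection{A trace estimate}
In the next lemma, $\delta$ may be any random vector with entries in $[0,1]$ that is independent of $\gamma$. The use of a Young-type inequality within a trace exponential is in the spirit of \cite{PMT}.

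\begin{lemma}\label{lem:trace}
Let $\tau>0$, $\theta=q/(16\tau)$, and $h_e=\theta^{-1}\frac{d^2}{d\zeta^2}\tr e^{\theta(Y+\zeta B_e)}\big|_{\zeta=0}$. Suppose that $\sigma_Y^2\le\tau^2$ and $qv_Y^2\le\tau^2$ almost surely. Suppose also that there are deterministic $s_e\ge0$ such that, for all $i$ and $e$,
\[
\sum_js_{ij}\|z_j\|^2\le\tau^2,\qquad qs_e\le\tau^2,\qquad\E[\delta_e^2h_e]\le s_e\E h_e.
\]
Then $\E\|Y\|\le C\tau$.
\end{lemma}

\begin{proof}
Let $\Sigma_i=\sum_js_{ij}z_jz_j^\top$. Then $\tr\Sigma_i\le\tau^2$ and $\|\Sigma_i\|\le\tau^2/q$. Every pair $e$ has one endpoint in $[n]$, and $\sum_{i\le n}\|z_i\|^2\le r$, so
\[
\Gamma:=\sum_i\|z_i\|^2\tr\Sigma_i\le2r\tau^2.
\]
Fix a smooth $\chi$ with $1_{[-2,2]}\le\chi\le1_{[-3,3]}$ and $|\chi'|\le2$. Put $f(x)=1-\chi(x/\tau)$ and $w_i=\tr(\Sigma_if(Y)^2)$. We first show that
\begin{equation}\label{eq:w}
\E e^{8\theta^2w_i}\le e^{Cq}.
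\end{equation}
Condition on $\delta$. The function $\chi$ has a compactly supported almost analytic extension whose $\bar\partial$-derivative is $O(|\operatorname{Im}z|^5)$. Also $\chi(Y_{\rm free}/\tau)$ is the identity. The Helffer--Sj\"ostrand formula and (F4), applied to $Y/\tau$, therefore give
\[
\|\E_\gamma f(Y)\|\le C\sigma_Y^2v_Y^2/\tau^4\le C/q.
\]
As $f^2\le f$, we get $\E_\gamma w_i\le C\tau^2/q$. A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. So $\sqrt{w_i}=\|f(Y)\Sigma_i^{1/2}\|_F$ is Lipschitz in $\gamma$, with constant at most $(2/\tau)v_Y\|\Sigma_i\|^{1/2}\le1/(8\theta)$. Gaussian concentration gives $\E_\gamma\exp(16\theta^2(\sqrt{w_i}-\E_\gamma\sqrt{w_i})^2)\le3$, and \eqref{eq:w} follows.

Let $(x_k,\psi_k)$ be the eigenpairs of $Y$, and put $\pi_{ki}=\langle\psi_k,z_i\rangle^2$. Then $\sum_i\pi_{ki}\le1$ and $\sum_k\pi_{ki}=\|z_i\|^2$. With the divided difference $\kappa(x,y)=(e^{\theta x}-e^{\theta y})/(x-y)$, we have $h_e=\sum_{k,l}\kappa(x_k,x_l)\langle\psi_k,B_e\psi_l\rangle^2$. Since $\langle\psi_k,B_e\psi_l\rangle^2\le2(\pi_{ki}\pi_{lj}+\pi_{kj}\pi_{li})$, symmetry gives
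\[
\sum_es_eh_e\le4\sum_{i,j}s_{ij}\sum_{k,l:\,x_l\le x_k}\kappa(x_k,x_l)\pi_{ki}\pi_{lj}.
\]
Let $y\le x$. If $x\le8\tau$, then $\kappa(x,y)\le\theta e^{8\theta\tau}$. If $x>8\tau$, then $\kappa(x,y)\le e^{\theta x}\big((5\tau)^{-1}+\theta f(y)^2\big)$, as one sees by separating the cases $y\le3\tau$ and $y>3\tau$. Consequently
\[
\sum_es_eh_e\le4\theta e^{8\theta\tau}\Gamma+\sum_{k:\,x_k>8\tau}\sum_i\pi_{ki}e^{\theta x_k}\Big(\frac{x_k}{10}+4\theta w_i\Big).
\]
For $x,w\ge0$ we have $4\theta we^{\theta x}\le\frac x2e^{\theta x}+4\theta we^{8\theta^2w}$, by comparing $x$ with $8\theta w$. Put $F=\sum_{x_k>0}x_ke^{\theta x_k}$. Using $w_i\le\tr\Sigma_i$ and \eqref{eq:w}, we obtain
\[
\sum_es_e\E h_e\le\tfrac35\E F+\theta\Gamma e^{Cq}.
\]
On the other hand, Gaussian integration by parts gives
\[
\E F-r/\theta\le\E\tr(Ye^{\theta Y})=\sum_e\E[\delta_e^2h_e]\le\sum_es_e\E h_e.
\]
Since $r\le e^q$ and $\theta\tau=q/16$, these two bounds give $\theta\E F\le e^{Cq}$. Finally $e^{\theta\|Y\|}\le1+\theta F$, so $\theta\E\|Y\|\le Cq$ by Jensen's inequality.
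\end{proof}

\subsubsection{The first bound in \eqref{eq:two}}
Take $\tau^2=4\sigma^2+2q$, and let $X_i=\sum_j\delta_{ij}^2\|z_j\|^2$. Obtain $\tilde\delta$ from $\delta$ by setting to zero every pair with an endpoint $i$ such that $X_i>\tau^2$. Let $\tilde Y$ be the corresponding matrix. Conditionally on $\delta$, Lemma \ref{lem:trace} applies to $\tilde Y$ with $s_e=\tilde\delta_e^2$, because \eqref{eq:B} gives $\sigma_{\tilde Y}^2\le\tau^2$ and $v_{\tilde Y}^2\le2$. So $\E\|\tilde Y\|\le C\tau$.

Each $X_i$ is a sum of independent variables in $[0,1]$, and $\E X_i\le2\sigma^2$. Hence
\[
\E[X_i1_{X_i>\tau^2}]\le e^{-\tau^2}\E[X_ie^{X_i}]\le e^{1-\tau^2}\,\E X_i\;\E e^{X_i}\le e^{1-2q}\E X_i.
\]
Since $\sum_i\|z_i\|^2\E X_i=\E\|Y\|_F^2\le4r\sigma^2$, it follows that
\[
\E\|Y-\tilde Y\|_F^2\le2\sum_i\|z_i\|^2\E[X_i1_{X_i>\tau^2}]\le8re^{1-2q}\sigma^2\le4\sigma^2.
\]
Thus $\E\|Y\|\le C\tau$.

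\subsubsection{The second bound in \eqref{eq:two}}
Take $\tau=K(\sigma+\sqrt{pq}+bq)$, with $K$ a large absolute constant, and let
\[
Z=\sum_e\delta_e^2\big(B_e^2\oplus q\vect(B_e)\vect(B_e)^\top\big),\qquad\mathcal G=\{\|Z\|\le\tau^2\}.
\]
On $\mathcal G$ we have $\sigma_Y^2\le\tau^2$ and $qv_Y^2\le\tau^2$. The summands of $Z$ have norm at most $R=2qb^2$. By \eqref{eq:B}, $\|\E Z\|\le\max\{2\sigma^2,4pq\}\le\tau^2/4$, and $\tr\E Z\le8qr\sigma^2$. Put $u=\tau^2/R\ge K^2q/2$. By (F3) and the inequality $e^x-1\le xe^x$,
\[
(e^u-1)\Prob[\mathcal G^c]\le\E\tr(e^{Z/R}-I)\le\tr(e^{2\E Z/R}-I)\le qru\,e^{u/2}.
\]
For $K$ large this gives $\Prob[\mathcal G^c]\le1/(2r)$. By the Cauchy--Schwarz inequality, $\E[\|Y\|1_{\mathcal G^c}]\le2\sigma$.

It remains to apply Lemma \ref{lem:trace} under $\Prob[\,\cdot\mid\mathcal G]$, with $s_e=4S_e$. Only its last hypothesis needs checking. Fix $e$, and condition on $\gamma_{e'}$ and $\delta_{e'}$ for all $e'\ne e$. The norm $\|Z\|$ is nondecreasing in $\delta_e$, so conditioning on $\mathcal G$ restricts $\delta_e$ to an initial interval of $[0,1]$. Its conditional second moment is therefore at most $2S_e$.

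Since $\theta b\le1$, (F5) provides a positive measure $\nu$ on $[-1,1]$, determined by the conditioned variables, such that
\[
h_e=\theta^{-1}\int y^2e^{\gamma_e\delta_ey}\,\nu(dy).
\]
For every value of $\delta_e$, the average of $h_e$ over $\gamma_e$ lies between $h^0:=\theta^{-1}\int y^2\,\nu(dy)$ and $2h^0$. Hence
\[
\E[\delta_e^2h_e\mid\mathcal G]\le4S_e\,\E[h^0\mid\mathcal G]\le s_e\,\E[h_e\mid\mathcal G].
\]
Lemma \ref{lem:trace} gives $\E[\|Y\|\mid\mathcal G]\le C\tau$. This proves \eqref{eq:two}, and with it Lemma \ref{lem:comp}.\qed

\end{document}
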